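\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theointro}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\def\Z{\mathbb{Z}}
\def\Fp{\mathbb{F}_p}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\V{\mathcal{V}}
\def\GL{\mathrm{GL}}
\def\Hilb{\mathrm{Hilb}}
\def\spec{\mathrm{Spec}\,}

\title{Lagrange's theorem and finite flat groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Deligne deduced from Cartier duality that a commutative finite locally free
group scheme is killed by its order. We determine when the corresponding
statement holds for groupoids. In characteristic $p$, the stabilizers of all
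finite locally free groupoids of degree $N$ are killed by $N$ if and only if
$p^2$ does not divide $N$. In particular, for every prime $p$ there is a smooth
algebraic stack over $\Fp$ whose geometric automorphism group schemes have
order dividing $p^2$ and whose inertia is not killed by $p^2$.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous montrons qu'en caract\'eristique $p$, les stabilisateurs des
groupo\"{\i}des finis localement libres de degr\'e $N$ sont tous annul\'es par
$N$ si et seulement si $p^2$ ne divise pas $N$.
\end{abstract}

\tableofcontents

\vspace{1cm}

We fix a prime number $p$ and an integer $N \geq 1$. By a \emph{groupoid of
degree $N$} we mean a groupoid in affine schemes $s, t : \G \rightrightarrows U$
whose source and target maps are finite locally free of degree $N$. Its
\emph{stabilizer} is the closed subscheme $\I \subset \G$ defined by $s = t$.
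This is a finite group scheme over $U$, the pullback of the inertia of the
stack $[U/\G]$. Its fibres act freely on those of $t$, so their orders divide
$N$. When $s = t$, the groupoid is simply a finite locally free group scheme of
order $N$, and $\I = \G$.

\bigskip

Grothendieck asked whether such a group scheme is always killed by $N$
(\cite{sga3}, VIII, 7.3.1). This is true over a reduced base. It is true for
commutative groups by a theorem of Deligne (\cite{to}, \S 1), whose proof rests
on Cartier duality, the operation that \cite{caruso} computes on Breuil
modules. Without commutativity there is no dual, and much less is known. Schoof
\cite{schoof} treats the Artin local rings with
$\mathfrak m^p = p \mathfrak m = 0$. He and Torti \cite{torti} treat the
deformations of non-commutative groups $\alpha_p \rtimes \mu_{p^m}$. The case of
squarefree order follows from the structure theorem of Murty and Zong
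\cite{mz}. In the other direction, a counterexample of order $4$ was announced
in 2026 \cite{mathew}. Its base ring has characteristic $4$, and the fourth
power map becomes trivial modulo $2$. We know of no earlier failure of
Lagrange's theorem, for groups or for groupoids, over a ring containing a
field.

This article answers the question for groupoids, in every degree and every
characteristic.

\begin{theointro}
\begin{enumerate}
\item[(i)] If $p^2$ does not divide $N$, the stabilizer of every groupoid of
degree $N$ over $\Z_{(p)}$ is killed by $N$.
\item[(ii)] If $p^2$ divides $N$, there is a groupoid $\G \rightrightarrows U$
of degree $N$, with $U$ smooth over $\Fp$, whose stabilizer is not killed by
$N$.
\end{enumerate}
\end{theointro}

The main point is (ii). For $N = p^2$, the failure occurs in an infinitesimal
neighbourhood of a point whose stabilizer is $\alpha_p \times \alpha_p$, a
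commutative group killed by $p$. Our groupoids have $s \neq t$. We therefore do
\emph{not} settle Grothendieck's question for flat group schemes in
characteristic $p$, which to our knowledge remains open. The theorem does show
that a positive answer cannot follow merely from the existence of a free action
on a finite flat scheme of degree $N$.

\bigskip

Section 1 recalls Deligne's argument and turns the problem into one about
finite subschemes of $\GL_n$. Section 2 contains the construction: we write
down three approximate solutions of a system of difference equations, and glue
them so that their errors cancel. Section 3 proves the theorem.

We quote \cite{mathew} from memory and do not use it. It did suggest looking
inside a group of affine transformations.

\section{Reminders on Deligne's theorem and on groupoids}

\subsection{The norm argument}

Let $B$ be a finite locally free $R$-algebra of rank $N$, and $g$ an
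$R$-automorphism of $B$. If a unit $z \in B$ satisfies $g(z) = \lambda z$ with
$\lambda \in R$, then taking norms gives $\lambda^N = 1$. Deligne's theorem is
obtained by taking for $g$ a translation of a commutative group $G$, and for
$z$ the universal character of $G$, which is defined over the Cartier dual. To
treat the general case, one has to replace $z$ and $\lambda$ by matrices.

\medskip

A \emph{stable pair of degree $N$} over a ring $R$ is a pair $(X, \gamma)$,
where:
\begin{itemize}
\item $X$ is a closed subscheme of some $\GL_{n,R}$, finite locally free of
degree $N$ over $R$;
\item $\gamma \in \GL_n(R)$ satisfies $\gamma X = X$.
\end{itemize}
The norm argument gives $\det(\gamma)^N = 1$. The question is whether
$\gamma^N = 1$.

\subsection{Groupoids and stable pairs}

The next two lemmas are standard manipulations.

\begin{lemme}
\label{lem:topair}
Let $\G \rightrightarrows U$ be a groupoid of degree $N$, let $R$ be a local
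ring and let $g \in \I(R)$. There is a stable pair $(X, \gamma)$ of degree $N$
over $R$ such that $\gamma$ and $g$ have the same order.
\end{lemme}

\begin{proof}
Let $\V$ be the dual of the vector bundle $t_* \O_\G$. An arrow
$x : \xi' \to \xi$ induces by composition an isomorphism
$t^{-1}(\xi') \to t^{-1}(\xi)$, hence an isomorphism $\V_{\xi'} \to \V_\xi$.
The latter sends evaluation at the identity of $\xi'$ to evaluation at $x$.

Put $\xi = t(g)$ and $X = t^{-1}(\xi)$. Evaluation at the identity arrow is a
nowhere vanishing section of $\V$. As $X$ is semi-local and $U$ is affine, this
section is the first vector of a basis of $\V$ over an open set containing
$s(X)$. In this basis the isomorphisms above define a morphism
$\Phi : X \to \GL_{N,R}$. It sends the identity of $\xi$ to $1$, and
$\Phi(gx) = \Phi(g) \Phi(x)$. The first column of $\Phi(x)$ is evaluation at
$x$, so $\Phi$ is a closed immersion. The pair $(\Phi(X), \Phi(g))$ has the
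required property.
\end{proof}

\begin{lemme}
\label{lem:togroupoid}
Let $(X, \gamma)$ be a stable pair of degree $N$ over a local $\Fp$-algebra
$R$. Assume that $X$ contains the unit section and that its fibres are local
complete intersections. Then there are a groupoid $\G \rightrightarrows U$ of
degree $N$, with $U$ smooth over $\Fp$, and a point $g \in \I(R)$ which has the
same order as $\gamma$.
\end{lemme}

\begin{proof}
Let $U$ be the subscheme of $\Hilb^N(\GL_{n,\Fp})$ which parametrizes the local
complete intersections $Y$ containing $1$. It is quasi-projective. It is smooth,
since one lifts $Y$ along a nilpotent thickening of Artin rings by lifting
regular sequences of local equations, and this can be done so that the
equations at $1$ still vanish there.

Let $\G$ be the universal subscheme, whose points are the pairs $(Y, y)$ with
$y \in Y$. We regard $(Y, y)$ as an arrow from $y^{-1} Y$ to $Y$, and we compose
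arrows by multiplication in $\GL_n$. This defines a groupoid. The map $t$ is
finite locally free of degree $N$, and inversion of arrows exchanges $s$ and
$t$. The point $g = (X, \gamma)$ lies in the stabilizer. Finally, $U$ is
covered by invariant affine open sets (\cite{sga3}, V, \S 5), and we replace
$U$ by one which contains the image of $\spec R$.
\end{proof}

\section{A system of difference equations}

All rings in this section are $\Fp$-algebras.

\subsection{Approximate solutions}

\subsubsection{Definition}

Let $\lambda, \mu, u, v$ be elements of a ring $R$. We denote by $\sigma$ the
endomorphism of the $R$-algebra $R[x,y]$ given by
$$\sigma(x) = \lambda x + u, \qquad \sigma(y) = \mu y + v,$$
and we put $Q = y (y - v) \cdots (y - (p-2) v)$. An \emph{approximate solution}
over $R$ consists of such elements $\lambda, \mu, u, v$, of two elements
$d_1, d_2 \in R$ called the \emph{defects}, and of four polynomials
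$F_1, F_2, Z_1, Z_2 \in R[x,y]$, subject to the following conditions:
\begin{itemize}
\item $F_1$ is monic of degree $p$ in $x$, and $F_2 \in R[y]$ is monic of
degree $p$;
\item $F_1(0,0) = F_2(0) = 0$ and $Z_1(0,0) = Z_2(0,0) = 1$;
\item $\sigma(Z_1) = \lambda Z_1$ and $\sigma(Z_2) = \mu Z_2$;
\item $\sigma(F_1) - \lambda^p F_1 = d_1 Q$ and
$\sigma(F_2) - \mu^p F_2 = d_2 Q$.
\end{itemize}
It is a \emph{solution} if $d_1 = d_2 = 0$. We are looking for a solution in
which $(\lambda - 1)^{p^2-1} u \neq 0$.

\medskip

We shall use the twisted powers of $q$-calculus. Put
$[j]_\mu = 1 + \mu + \cdots + \mu^{j-1}$, so that $[p]_\mu = (\mu-1)^{p-1}$, and
$$y^{(j)} = \prod_{0 \leq i < j} \big(y - [i]_\mu v\big).$$
For $j \geq 1$ we have $\sigma(y^{(j)}) = \mu^{j-1} (\mu y + v) \, y^{(j-1)}$
and $\mu y + v = \mu (y - [j-1]_\mu v) + [j]_\mu v$. Hence
\begin{equation}
\label{eq:twisted}
\sigma(y^{(j)}) = \mu^j \, y^{(j)} + \mu^{j-1} [j]_\mu \, v \, y^{(j-1)}.
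\end{equation}
The polynomials $x^{(j)}$ are defined in the same way from $(\lambda, u)$.

\subsubsection{The basic solution}

Let $L = \Fp[a, v^{\pm 1}, \kappa^{\pm 1}]$, and set
$$u = \kappa v, \qquad b = - \kappa a, \qquad A = \Fp[a, b, u, v] \subset L.$$
Then $au + bv = 0$. The ring $A$ has a basis formed by the monomials
\begin{equation}
\label{eq:basis}
a^i v^j \kappa^l \qquad \text{with } i, j \geq 0 \text{ and }
0 \leq l \leq i + j.
\end{equation}
Those with $l > 0$ span the ideal $(u, b)$. We write
$\bar A = A/(u,b) = \Fp[a,v]$, and $r \mapsto \bar r$ for the quotient map. The
monomial
$$m = a^{p-1} v^{p-1} \kappa^p$$
lies in $A$, because $p \leq 2p - 2$.

The \emph{basic solution} is the following solution over $A$:
$$\lambda = \mu = 1, \quad F_1 = x^p - u^{p-1} x, \quad
F_2 = y^p - v^{p-1} y, \quad Z_1 = 1 + ax + by, \quad Z_2 = 1.$$

\subsection{Three liftings}

\subsubsection{A lifting with two defects}

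Let $A_\tau$ be the inverse image of $A$ under the reduction map
$L[\tau]/(\tau^p) \to L$. Put $\varepsilon = \tau^{p-1} v$. Then $L \varepsilon$
is an ideal of $A_\tau$, free of rank one over $L$, on which $A_\tau$ acts
through $A$.

\begin{lemme}
\label{lem:tau}
The basic solution lifts to an approximate solution over $A_\tau$ with
$$\lambda = \mu = 1 + \tau, \qquad d_1 = \kappa^p \varepsilon, \qquad
d_2 = \varepsilon.$$
\end{lemme}

\begin{proof}
We keep $u$ and $v$, and we set
\begin{align*}
Z_1 &= 1 + ax + (b + \tau/v) \, y, \qquad Z_2 = 1 + (\tau/u) \, x, \qquad
F_2 = y^{(p)}, \\
F_1 &= (x - \kappa y)^p - \kappa^{p-1} (v + \tau y)^{p-1} (x - \kappa y)
+ \kappa^p F_2.
\end{align*}
Modulo $\tau$, these are the polynomials of the basic solution. In particular
their coefficients lie in $A_\tau$. A direct substitution shows that $\sigma$
multiplies each of $Z_1$, $Z_2$, $x - \kappa y$ and $v + \tau y$ by $1 + \tau$.
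By \eqref{eq:twisted} and $\tau^p = 0$, we have
$$\sigma(F_2) - \mu^p F_2 = \mu^{p-1} \tau^{p-1} v \, y^{(p-1)}
= \varepsilon Q.$$
The first two terms of $F_1$ are multiplied by $\lambda^p$. Therefore
$\sigma(F_1) - \lambda^p F_1 = \kappa^p \varepsilon Q$.
\end{proof}

\subsubsection{A lifting with a defect in the second equation}

Let $w$ be a new variable and $S = A[w]/(w^p, \, v w^{p-1})$. Consider the
monomials $n \in L[w^{\pm 1}]$ such that $uwm/n \notin A[w]$. They span an
$A[w]$-submodule of $L[w^{\pm 1}]$. Let $E$ be the quotient by this submodule.
Note that every monomial whose exponent in $w$ is at least $2$ vanishes in $E$.

For $1 \leq j \leq p-1$, let $D_j \in E$ be the class of $(\kappa w)^{j+1-p}$.
We have
\begin{equation}
\label{eq:chain}
v D_1 = 0, \qquad uw \, D_j = v \, D_{j+1} \quad (1 \leq j \leq p-2).
\end{equation}
The second relation comes from $u = \kappa v$. For the first one, the quotient
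of $uwm$ by $v (\kappa w)^{2-p}$ is $a^{p-1} v^{p-1} \kappa^{2p-1} w^{p-1}$,
which is not in $A[w]$ by \eqref{eq:basis}.

Comparing exponents in $w$, we get $w^p D_j = 0$ for all $j$, and
$w^{p-1} D_j = 0$ for $j \geq 2$. Together with $v D_1 = 0$, this shows that the
$A[w]$-submodule $M \subset E$ generated by the $D_j$ is an $S$-module. Let
$$A_w = S \oplus M$$
be the trivial square-zero extension. It maps onto $A$, with kernel generated
by $w$ and $M$.

Put $\eta = uw \, D_{p-1} \in M$. This is the class of $uw$ in $E$. It is killed
by $w$ and by $M$, so $A_w$ acts on it through $A$. By the definition of $E$,
\begin{equation}
\label{eq:eta}
\text{if the coefficient of $m$ in $r \in A$ is nonzero, then $r \eta \neq 0$.}
\end{equation}

\begin{lemme}
\label{lem:w}
The basic solution lifts to an approximate solution over $A_w$ with
$$\lambda = 1, \qquad \mu = 1 + uw, \qquad d_1 = 0, \qquad d_2 = \eta.$$
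\end{lemme}

\begin{proof}
We keep $u$, $v$ and $F_1 = x^p - u^{p-1} x$, so that $d_1 = 0$.

We have $\mu^p = 1$, and $[j]_\mu$ is a unit for $0 < j < p$. Define units
$\theta_j$ by $\theta_{p-1} = 1$ and $\theta_j = - \mu^j \theta_{j+1}$. Put
$$F_2 = \sum_{j=0}^p c_j \, y^{(j)}, \qquad \text{where } c_0 = 0, \quad
c_p = 1, \quad c_j = [j]_\mu^{-1} \theta_j D_j \ \text{ for } 0 < j < p.$$
By \eqref{eq:twisted},
$$\sigma(F_2) - F_2 = \sum_{j=0}^{p-1} \Big( uw \, [j]_\mu \, c_j
+ \mu^j v \, [j+1]_\mu \, c_{j+1} \Big) \, y^{(j)}.$$
The terms with $j \leq p-2$ vanish by \eqref{eq:chain}. Since
$v [p]_\mu = v (uw)^{p-1} = 0$, the last term is $\eta \, y^{(p-1)}$. This
equals $\eta Q$, because $w \eta = 0$.

It remains to construct $Z_1$ and $Z_2$. For $c \in wS$, put
$$Y_c = \sum_{j=0}^{p-1} \frac{c^j x^{(j)}}{j!}, \qquad
\Psi_c = \sum_{j=1}^{p-1} \frac{c^{j-1} x^{(j)}}{j!}.$$
Here $\sigma(x^{(j)}) = x^{(j)} + j u \, x^{(j-1)}$ and $c^p = 0$. Hence
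$$\sigma(Y_c) = (1 + uc) \, Y_c, \qquad
\sigma(\Psi_c) - \Psi_c \equiv u \, Y_c \pmod{u w^{p-1}}.$$
We may thus take $Z_2 = Y_w$. Now let $c = -w/\mu$, so that
$1 + uc = \mu^{-1}$, and set
$$Z_1 = 1 + a \mu^{-1} \Psi_c + b \, y \, Y_c.$$
We have $\sigma(y Y_c) - y Y_c = v \mu^{-1} Y_c$, and
$au \, w^{p-1} = -bv \, w^{p-1} = 0$. It follows that
$$\sigma(Z_1) - Z_1 = \mu^{-1} (au + bv) \, Y_c = 0.$$
All four polynomials reduce to those of the basic solution modulo $w$ and $M$.
\end{proof}

\subsubsection{A lifting with a defect in the first equation}

Let $C = \Fp[a, v, u, \beta]/(u^p - \beta v)$. This is an integral domain, and
$C/(u, \beta) = \bar A$. Put
$$\rho = a^{p^2-p} \beta^p v, \qquad A_\beta = C/(u \rho, \, \beta \rho).$$
The ring $A_\beta$ maps onto $\bar A$. As $\rho$ is not a zero divisor in $C$,
the ideal $\rho A_\beta$ is a free $\bar A$-module with basis $\rho$.

\begin{lemme}
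\label{lem:beta}
The image in $\bar A$ of the basic solution lifts to an approximate solution
over $A_\beta$ with
$$\lambda = 1 + au, \qquad \mu = 1, \qquad d_1 = -\rho, \qquad d_2 = 0.$$
Moreover $(\lambda - 1)^{p^2-1} u = a^{p-1} v^{p-1} \rho$.
\end{lemme}

\begin{proof}
Take $Z_1 = 1 + ax$, $Z_2 = 1$, $F_2 = y^p - v^{p-1} y$ and $F_1 = x^p - P$,
where
$$P = \sum_{j=1}^{p-1} P_j, \qquad
P_j = \frac{a^{p(j-1)} \beta^j}{j!} \, y^{(j)}.$$
These polynomials have the required images over $\bar A$, and only the equation
for $F_1$ needs to be checked. By \eqref{eq:twisted},
$$\sigma(P) - P = \beta v + a^p \beta v \, (P - P_{p-1}).$$
As $u^p = \beta v$ and $\lambda^p = 1 + a^p \beta v$, we obtain
$$\sigma(F_1) - \lambda^p F_1 = u^p - \sigma(P) + \lambda^p P
= a^p \beta v \, P_{p-1} = \frac{\rho}{(p-1)!} \, Q = - \rho \, Q.$$
Finally, $(\lambda-1)^{p^2-1} u = a^{p^2-1} u^{p^2} = a^{p^2-1} \beta^p v^p
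= a^{p-1} v^{p-1} \rho$.
\end{proof}

\subsection{Gluing}

\begin{prop}
\label{prop:glue}
There are an Artin local $\Fp$-algebra $R$ with residue field $\Fp$ and a
solution over $R$ such that $(\lambda-1)^{p^2-1} u \neq 0$. Modulo the maximal
ideal, this solution is
$$\lambda = \mu = 1, \quad u = v = 0, \quad F_1 = x^p, \quad F_2 = y^p, \quad
Z_1 = Z_2 = 1.$$
\end{prop}

\begin{proof}
Form the fibre product of rings
$$\tilde A = (A_\tau \times_A A_w) \times_{\bar A} A_\beta.$$
The approximate solutions of Lemmas \ref{lem:tau}, \ref{lem:w} and
\ref{lem:beta} agree over $A$ and over $\bar A$. They therefore define an
approximate solution over $\tilde A$, with defects
$$d_1 = (\kappa^p \varepsilon, \, 0, \, -\rho), \qquad
d_2 = (\varepsilon, \, \eta, \, 0).$$
Put $f = (\lambda-1)^{p^2-1} u \in \tilde A$. Since $\tau^{p^2-1} = 0$, we have
$f = (0, \, 0, \, a^{p-1} v^{p-1} \rho)$.

Let $\mathfrak n$ be the kernel of $\tilde A \to \bar A/(a,v) = \Fp$. We claim
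that $f$ is nonzero in $\tilde A_{\mathfrak n}/(d_1, d_2)$. Otherwise there is a
relation
$$\tilde r_0 f = \tilde r_1 d_1 + \tilde r_2 d_2, \qquad
\tilde r_i \in \tilde A, \quad \tilde r_0 \notin \mathfrak n.$$
Let $r_i$ be the image of $\tilde r_i$ in $A$. The three components of the
relation give
$$r_2 = - \kappa^p r_1 \ \text{ in } L, \qquad r_2 \, \eta = 0, \qquad
\bar r_1 = - a^{p-1} v^{p-1} \, \bar r_0 \ \text{ in } \bar A.$$
As $\bar r_0$ has a nonzero constant term, the third equation shows that
$a^{p-1} v^{p-1}$ has a nonzero coefficient in $r_1$. By the first equation,
$m$ has a nonzero coefficient in $r_2$. The second equation then contradicts
\eqref{eq:eta}. This proves the claim.

Over the local ring $\tilde A_{\mathfrak n}/(d_1, d_2)$ we now have a solution
with $f \neq 0$ and with the stated reduction. Its finitely many coefficients
generate an $\Fp$-subalgebra. Localizing this subalgebra at the ideal induced
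by $\mathfrak n$, we get a noetherian local ring which carries the solution and
in which $f \neq 0$. By Krull's intersection theorem, we may take for $R$ its
quotient by a high power of the maximal ideal.
\end{proof}

\noindent
{\it Remark.} The norm argument predicts that $\lambda^{p^2} = 1$ in $R$. Indeed
$\lambda^{p^2} - 1 = af$ in $\tilde A$, and
$af = am \, d_2 - a^p v^{p-1} d_1$ because $am \, \eta = 0$. Thus the
construction survives by exactly one factor $a$.

\section{Lagrange's theorem}

\subsection{Stabilizers with at most one tangent direction}

Let $R$ be an Artin local ring with algebraically closed residue field $k$, of
any characteristic, and let $(X, \gamma)$ be a stable pair of degree $N$ over
$R$. Let $H \subset \GL_{n,k}$ be the stabilizer of the special fibre $X_k$
under left translation. It acts freely on $X_k$, so it is a finite group scheme
whose order divides $N$.

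\begin{prop}
\label{prop:positive}
If $\dim_k \mathrm{Lie}\, H \leq 1$, then $\gamma^N = 1$.
\end{prop}

\begin{proof}
Let $d$ be the order of the identity component $H^0$, and let $e$ be the
cardinality of $H(k)$. Then $de$ divides $N$, and $\delta = \gamma^e$ reduces to
$1$ in $\GL_n(k)$. We show that $\delta^d = 1$.

\medskip

We first reduce the degree to $d$ by taking a quasi-section, as in \cite{sga3},
V, \S 7 and \cite{km}. Consider the morphism
$$o : \GL_{n,R} \to \Hilb^N(\GL_{n,R}), \qquad h \mapsto h^{-1} X.$$
It satisfies $o(\delta h) = o(h)$. Its special fibre factors through the orbit
of the point $[X_k]$. This orbit is a smooth subscheme of dimension $n^2$, and
the fibre above $[X_k]$ is $H$. In the local ring of the Hilbert scheme at
$[X_k]$, choose $n^2$ elements which restrict to a regular system of parameters
of the orbit. Let $B$ be the quotient of the local ring of $\GL_{n,R}$ at $1$ by
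their pullbacks under $o$. Then $B \otimes_R k$ is the ring of $H^0$. In
particular the pullbacks form a regular sequence on the special fibre, so $B$
is flat over $R$, hence free of rank $d$.

Left translation by $\delta$ induces an $R$-automorphism $g$ of $B$, trivial on
$B \otimes_R k$. The tautological matrix $\Phi \in \GL_n(B)$ satisfies
$g(\Phi) = \delta \Phi$.

\medskip

By hypothesis $B \otimes_R k \simeq k[z]/(z^d)$. Choose $\varphi \in B$ lifting
$1 + z$, and let $T$ be the $R$-linear automorphism
$h \mapsto \varphi \, g(h)$ of $B$. By Nakayama's lemma, the elements
$1, T(1), \ldots, T^{d-1}(1)$ form a basis of $B$. Let
$\chi = \sum_{j=0}^d \chi_j Y^j$ be the characteristic polynomial of $T$. Its
constant term $\chi_0$ is a unit.

Let $T$ act componentwise on $B^n$. There it commutes with $\delta$, and we have
$T \circ \Phi = \delta \circ \Phi \circ T$. Thus $\delta^{-1} T$ is conjugate to
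$T$, and $\chi(\delta^{-1} T) = 0$. Subtracting $\delta^{-d} \chi(T) = 0$, we get
$$\sum_{j=0}^{d-1} \chi_j \, (\delta^{-j} - \delta^{-d}) \, T^j = 0.$$
Since the $T^j(1)$ with $j < d$ are linearly independent, each matrix
$\chi_j (\delta^{-j} - \delta^{-d})$ is zero. For $j = 0$, this gives
$\delta^d = 1$.
\end{proof}

\subsection{The case of degree $p^2$}

\begin{theo}
\label{theo:psquare}
There is a stable pair $(X, \gamma)$ of degree $p^2$ in $\GL_4$, over an Artin
local $\Fp$-algebra, such that $\gamma^{p^2} \neq 1$. The scheme $X$ contains
the unit section, and its special fibre is a subgroup isomorphic to
$\alpha_p \times \alpha_p$.
\end{theo}

\begin{proof}
Take the ring $R$ and the solution of Proposition \ref{prop:glue}. The scheme
$$X = \spec R[x,y]/(F_1, F_2)$$
is finite free of degree $p^2$, and $Z_1$ and $Z_2$ are units on it. We embed
$X$ in $\GL_2 \times \GL_2 \subset \GL_4$, and we define $\gamma$, by
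$$(x,y) \mapsto \left( \begin{pmatrix} Z_1 & x \\ 0 & 1 \end{pmatrix},
\begin{pmatrix} Z_2 & y \\ 0 & 1 \end{pmatrix} \right), \qquad
\gamma = \left( \begin{pmatrix} \lambda & u \\ 0 & 1 \end{pmatrix},
\begin{pmatrix} \mu & v \\ 0 & 1 \end{pmatrix} \right).$$
The origin is sent to the unit section, and the special fibre is as stated.
Since $\sigma(F_1) = \lambda^p F_1$ and $\sigma(F_2) = \mu^p F_2$, the map
$(x,y) \mapsto (\lambda x + u, \mu y + v)$ is an automorphism of $X$. Since
$\sigma(Z_1) = \lambda Z_1$ and $\sigma(Z_2) = \mu Z_2$, it is the restriction
of left translation by $\gamma$. Hence $\gamma X = X$.

The upper right entry of the first block of $\gamma^{p^2}$ is
$$(1 + \lambda + \cdots + \lambda^{p^2-1}) \, u = (\lambda - 1)^{p^2-1} u,$$
which is not zero.
\end{proof}

\noindent
{\it Remark.} Nothing in the construction makes $X$ a subgroup: already in the
basic solution, the function $Z_1 = 1 + ax + by$ is not multiplicative. This is
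why we obtain a groupoid and not a flat group scheme.

\subsection{The general case}

We can now prove the theorem stated in the introduction.

\begin{theo}
\label{theo:main}
If $p^2$ does not divide $N$, the stabilizer of every groupoid of degree $N$
over $\Z_{(p)}$ is killed by $N$. If $p^2$ divides $N$, there is a groupoid
$\G \rightrightarrows U$ of degree $N$, with $U$ smooth over $\Fp$, whose
stabilizer is not killed by $N$.
\end{theo}

\begin{proof}
Assume that $p^2$ does not divide $N$. By Lemma \ref{lem:topair}, it suffices to
show that $\gamma^N = 1$ for every stable pair $(X, \gamma)$ of degree $N$ over
a $\Z_{(p)}$-algebra $R$. The pair is defined over a finitely generated
subalgebra, so we may assume that $R$ is noetherian. By Krull's intersection
theorem we may then assume that $R$ is Artin local, and after a faithfully flat
extension that its residue field $k$ is algebraically closed.

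If $k$ has characteristic $0$, the stabilizer $H$ of $X_k$ is \'etale. If $k$
has characteristic $p$, the order of $H$ divides $N$ and is divisible by
$p^{\dim \mathrm{Lie}\, H}$. In both cases $\dim_k \mathrm{Lie}\, H \leq 1$, and
Proposition \ref{prop:positive} applies.

\medskip

Now assume that $N = p^2 e$, and take the pair $(X, \gamma)$ of Theorem
\ref{theo:psquare}. Let $\Delta : \GL_4 \to \GL_{4e}$ be the block diagonal
embedding. Define $\gamma' \in \GL_{4e}(R)$, acting on $(R^4)^e$, by
$$\gamma'(z_1, \ldots, z_e) = (\gamma z_e, z_1, \ldots, z_{e-1}).$$
Then $\gamma'^e = \Delta(\gamma)$. The subschemes $\gamma'^j \Delta(X)$, for
$0 \leq j < e$, are pairwise disjoint, because their points permute the $e$
blocks in different ways. Their union $X'$ is finite free of degree $N$ and is
stable under $\gamma'$. It contains the unit section, and its special fibre is
a local complete intersection. Moreover
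$\gamma'^N = \Delta(\gamma^{p^2}) \neq 1$. Lemma \ref{lem:togroupoid}, applied to
$(X', \gamma')$, provides the groupoid.
\end{proof}

Letting $p$ vary, and passing to quotient stacks, we obtain the following.

\begin{cor}
\begin{enumerate}
\item[(i)] The stabilizers of all groupoids of degree $N$ are killed by $N$ if
and only if $N$ is squarefree.
\item[(ii)] For every prime $p$, there is a smooth algebraic stack of finite
type over $\Fp$, with finite inertia, such that the automorphism group scheme
of every geometric point has order dividing $p^2$ and the inertia is not killed
by $p^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Being killed by $N$ can be checked after base change to each $\Z_{(p)}$, so (i)
follows from Theorem \ref{theo:main}. For (ii), take $[U/\G]$ with $N = p^2$.
This stack has a faithfully flat cover by the smooth $\Fp$-scheme $U$. It is
therefore regular, hence smooth over $\Fp$. Its inertia pulls back to $\I$.
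\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[Car05]{caruso}
X. Caruso,
{\it Dualit\'e de Cartier et modules de Breuil},
arXiv preprint (2005)

\bibitem[KM97]{km}
S. Keel and S. Mori,
{\it Quotients by groupoids},
Ann. of Math. {\bf 145} (1997), 193--213

\bibitem[Mat26]{mathew}
A. Mathew,
announcement of a finite free group scheme of rank four not killed by four,
found with AI assistance (2026); quoted from memory

\bibitem[MZ16]{mz}
V. K. Murty and Y. Zong,
{\it Group schemes of square free order},
arXiv:1609.02988 (2016)

\bibitem[Sch01]{schoof}
R. Schoof,
{\it Finite flat group schemes over local Artin rings},
Compositio Math. {\bf 128} (2001), 1--15

\bibitem[SGA3]{sga3}
M. Demazure and A. Grothendieck (eds.),
{\it Sch\'emas en groupes},
Lecture Notes in Math. {\bf 151}--{\bf 153}, Springer-Verlag (1970)

\bibitem[TO70]{to}
J. Tate and F. Oort,
{\it Group schemes of prime order},
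Ann. Sci. \'Ecole Norm. Sup. {\bf 3} (1970), 1--21

\bibitem[Tor25]{torti}
E. Torti,
{\it Lagrange's theorem for a class of finite flat group schemes over local
Artin rings},
Doc. Math. (2025), DOI 10.4171/DM/1055

\end{thebibliography}

\end{document}
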